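\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{THEOREM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cha}{char}

\title{Integral Moufang sets with abelian root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a special Moufang set with abelian root groups comes from a quadratic Jordan division algebra whenever its root group has finite dimension over a skewfield commuting with the Hua subgroup. No hypothesis on the centroid or the characteristic is needed. Finite dimension can be relaxed to an integrality condition, which also holds whenever the little projective group is linear or periodic.
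\end{abstract}

\section{Introduction}

Moufang sets, which go back to Tits \cite{T}, describe split BN-pairs of rank one as permutation groups. We begin by fixing notation, with \cite{DS2} as a general reference. Permutations and endomorphisms act on the right.

\begin{definition}
Let $X$ be a set with at least three points. For each $x\in X$ let $U_x\le \mathrm{Sym}\,X$ fix $x$ and be regular on the other points. These data form a \emph{Moufang set} if $U_x^g=U_{xg}$ for all $x$ and all $g$ in the \emph{little projective group} $G^\dagger:=\langle U_x\mid x\in X\rangle$. It is \emph{proper} unless $G^\dagger$ is sharply $2$-transitive.
\end{definition}

Choose two points $0,\infty\in X$. Then $U:=X\setminus\{\infty\}$ becomes a group, written additively, on which $U_\infty$ acts by the translations $\alpha_a$. For $a\in U^\#:=U\setminus\{0\}$, exactly one element $\mu_a\in U_0\alpha_aU_0$ swaps $0$ and $\infty$. Fix $e\in U^\#$ and put $\tau:=\mu_e$. The pair $(U,\tau)$ determines the Moufang set, which is denoted by $\MM(U,\tau)$.

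The \emph{Hua subgroup} $H:=G^\dagger_{0,\infty}$ is generated by the products $\mu_a\mu_b$ and acts on $U$ by automorphisms \cite{DW}. It contains the \emph{Hua maps} $h_a:=\tau\mu_a$. The Moufang set is \emph{special} if $(-a)\tau=-(a\tau)$ for all $a\in U^\#$. Segev \cite{S} proved that this holds whenever the Moufang set is proper and $U$ is abelian.

\begin{notation}
Throughout, $\MM(U,\tau)$ is special and $U$ is abelian. By \cite[Proposition 4.6]{DS}, $U$ is then a vector space over a prime field $k$, and we put $\cha U:=\cha k$. We write $a^{-1}:=-a\tau$, $h_0:=0$,
\[
h_{a,b}:=h_{a+b}-h_a-h_b,\qquad h_{a,b,c}:=h_{a+b,c}-h_{a,c}-h_{b,c},
\]
and $\mathscr H$ for the map $a\mapsto h_a$. The expression $h_{a,b,c}$ is symmetric in $a,b,c$. Replacing $e$ by $b\in U^\#$ replaces $h_a$ by $h_b^{-1}h_a=\mu_b\mu_a$. We call this passing to the \emph{$b$-isotope}.
\end{notation}

\begin{definition}
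Let $J$ be a $k$-vector space, $0\neq 1\in J$, and $Q:J\to\End_k(J)$ a map such that $Q_{sa}=s^2Q_a$ for $s\in k$ and $Q_{a,b}:=Q_{a+b}-Q_a-Q_b$ is bilinear. Then $(J,Q,1)$ is a \emph{quadratic Jordan division algebra} if $Q_a$ is invertible for $a\ne0$ and, for all $a,b,c\in J$,
\[
\text{(QJ1) } Q_1=\mathrm{id},\qquad
\text{(QJ2) } bQ_{a,cQ_a}=aQ_{b,c}Q_a,\qquad
\text{(QJ3) } Q_{aQ_b}=Q_bQ_aQ_b .
\]
By \cite{G16} these identities then persist under scalar extension.
\end{definition}

De Medts and Weiss \cite{DW} attach to each such algebra a special Moufang set with $U=J$ and $h_a=Q_a$. The central conjecture in this area is the converse: $(U,\mathscr H,e)$ should always be a quadratic Jordan division algebra. It is known when $U$ is finite \cite{DS3,S1}, when $H$ is abelian \cite{DW,G10}, and for closed root groups acting on the boundary of a locally finite tree \cite{CG}. Criteria in terms of identities are given in \cite{DS,G22}.

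The closest earlier result is due to Gr\"uninger \cite[Theorem 1]{G24}. Let $\mathscr C$ be the centroid, that is, the set of $T\in\End_H(U)$ with $h_{aT}=T^2h_a$ for all $a$. He proves the conjecture when $U$ has finite dimension over a subfield $\Bbbk$ of $\End_H(U)$, under three further assumptions: $\Bbbk\cap\mathscr C$ is infinite, the elements $eh_a$ generate $U$ over $\End_H(U)$, and $\Bbbk^*\cap\mathscr C$ contains two elements with difference $1$. Part (a) of our first theorem removes all three.

\begin{main}\label{A}
Let $\MM(U,\tau)$ be a special Moufang set with $U$ abelian. Each of the following conditions implies that $(U,\mathscr H,e)$ is a quadratic Jordan division algebra.
\begin{enumerate}
\item $U$ has finite dimension over a skewfield contained in $\End_H(U)$, or more generally $U$ is Noetherian or Artinian over $\End_H(U)$.
\item Every $\mu_a\mu_b$ is a root of a monic polynomial with coefficients in $\End_H(U)$. This holds for instance if every $\mu_a\mu_b$ has finite order.
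\item $G^\dagger$, or merely $G^\dagger_\infty$, is isomorphic to a subgroup of $\mathrm{GL}_n(\Omega)$ for some $n$ and some field $\Omega$.
\end{enumerate}
\end{main}

All three conditions are instances of the following one, which involves only two elements of $U$ at a time and does not depend on $e$.

\begin{definition}\label{integral}
We call $\MM(U,\tau)$ \emph{integral} if for all $a,b\in U^\#$, with $g:=\mu_a\mu_b$, there is $n\ge1$ such that every element of the group ring $\ZZ H$ that annihilates $ag,ag^2,\dots,ag^n$ also annihilates $a$.
\end{definition}

\begin{main}\label{B}
If $\MM(U,\tau)$ is an integral special Moufang set with $U$ abelian, then $(U,\mathscr H,e)$ is a quadratic Jordan division algebra.
\end{main}

This covers infinite-dimensional examples, such as the Jordan algebras of arbitrary anisotropic quadratic forms with base point. It does not settle the full conjecture: the Moufang set of the skewfield of fractions of the complex Weyl algebra, for example, is not integral. Without any finiteness assumption we prove that every four points lie on a projective line over a commutative field. By $2$-transitivity and the free choice of $e$, this follows from the next statement.

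\begin{main}\label{C}
Let $\MM(U,\tau)$ be a special Moufang set with $U$ abelian, and let $c\in U^\#$. Then there is a subgroup $K(c)$ of $U$ containing $e$ and $c$, with a multiplication that makes it a commutative field with identity $e$, generated by $c$ over $k$, such that $yh_x=x^2y$ for all $x,y\in K(c)$.
\end{main}

Our application concerns KT-nearfields, which coordinatise the sharply $3$-transitive groups with split point stabilisers. In \cite[Theorem 4.17]{G24} the following conclusion is obtained in finite dimension, with additional hypotheses in characteristic $2$.

\begin{main}\label{D}
Let $F$ be a KT-nearfield with kernel $\Bbbk$. Suppose that $\dim_\Bbbk F<\infty$, or that $\cha F\ne2$ and the powers of each element of $F$ are linearly dependent over $\Bbbk$. Then $F$ is a Dickson nearfield coupled to a commutative field $L$, and its sharply $3$-transitive group lies between $\mathrm{PSL}_2(L)$ and $\mathrm{P\Gamma L}_2(L)$.
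\end{main}

The proof in \cite{G24} expands an identity into a geometric series in an ultrapower, and needs a large centroid to do so. We start from the same identity, but take our scalars from the fields $K(c)$, which need not be central. The identity then says that certain functions are invariant under certain additive or multiplicative translations of $K(c)$. Integrality forces all translations to act unipotently on these functions, and the Jordan axioms follow from this. We therefore construct the fields $K(c)$ first.

\section{Subfields of Moufang sets}

We use the following known identities.

\begin{lemma}\label{basic}
Let $a,b\in U^\#$, $x\in U$ and $s\in k$.
\begin{enumerate}
\item $h_e=\mathrm{id}$, $h_{sa}=s^2h_a$, $a^{-1}h_a=a$ and $h_{a^{-1}}=h_a^{-1}$.
\item $h_{xh_b}=h_bh_xh_b$. If $g\in H$ fixes $a$ and $b$, then $g$ commutes with $h_a^{-1}h_b$.
\item $a^{-1}h_{a,x}=2x$, that is, $a^{-1}h_{x+a}=a^{-1}h_x+2x+a$.
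\item $h_a^{-1}h_{a+b}h_b^{-1}=h_{a^{-1}+b^{-1}}=h_b^{-1}h_{a+b}h_a^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu_a=\mu_{-a}=\mu_a^{-1}$ by \cite[6.3]{DST}. By \cite[4.3.1, 7.1.4]{DS2} we have $a\mu_a=-a$ and $\mu_{ag}=\mu_a^g$ for $g\in\langle H,\tau\rangle$. Together with \cite[Proposition 4.6(6)]{DS} this gives (a) and (b). Part (c) is \cite[Lemma 5.7(2)]{DS}. Part (d) is trivial if $a+b=0$. Otherwise it restates the formula $\mu_b\mu_{a+b}\mu_a=\mu_{(a^{-1}+b^{-1})\tau}$ of \cite[6.1.1]{DS2}.
\end{proof}

Fix $c\in U^\#$. We shall evaluate rational functions at $c$, admitting one irreducible denominator at a time. The induction on the degree is modelled on Milnor's treatment of $K_2$ of a rational function field \cite{Mi}.

\begin{definition}
An \emph{admissible pair} $(R,\phi)$ consists of a ring $R$ with $k[t,t^{-1}]\subseteq R\subseteq k(t)$ and a $k$-linear map $\phi:R\to U$ with $\phi(1)=e$, $\phi(t)=c$ and
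\begin{equation}\label{adm}
\phi(y)h_{\phi(u)}=\phi(u^2y)\qquad\text{for all }u\in R^*,\ y\in R.
\end{equation}
\end{definition}

Such a ring $R$ is a localisation of $k[t]$. Taking $y=u^{-2}$ shows that $\phi(u)\ne0$ for $u\in R^*$. For $x\in R$ we abbreviate $h_{\phi(x)}$ to $h_x$. In the next two lemmas $(R,\phi)$ is admissible, and $t'$ denotes a unit of $R$ of the form $t-s$ with $s\in k$.

\begin{lemma}\label{fix}
If $g\in H$ fixes $\phi(w)$ and $\phi(wt')$ for some $w\in R^*$, then $g$ fixes $\phi(R)$ pointwise.
\end{lemma}

\begin{proof}
By \ref{basic}(b), $g$ commutes with $h_w^{-1}h_{wt'}$, which sends $\phi(y)$ to $\phi(t'^2y)$. So $g$ fixes $\phi(wk[t])$ pointwise. For $v\in k[t]\cap R^*$ it therefore commutes with $h_{wv}^{-1}h_w$, and fixes $\phi(wv^{-2}k[t])$ pointwise. These sets cover $\phi(R)$.
\end{proof}

\begin{lemma}\label{step}
Let $\pi\in k[t]$ be a monic polynomial of least degree that is not a unit of $R$, and let $x=u\pi$ with $u\in R^*$. Then $\phi(y)h_x=\phi(x^2y)$ for all $y\in R$.
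\end{lemma}

\begin{proof}
Let $Y$ be the subspace of those $y\in R$ for which the formula holds.

\smallskip\noindent
\emph{Claim 1. If $x=a+b$ with $a,b\in R^*$, then $a^{-1}\in Y$ and $(a/b)^2Y\subseteq Y$.}

By \eqref{adm} and \ref{basic}(a) we have $\phi(a^{-1})=\phi(a)^{-1}$. Hence \ref{basic}(c) gives
\[
\phi(a^{-1})h_x=\phi(a^{-1}b^2+2b+a)=\phi(x^2a^{-1}).
\]
For $y\in Y$, apply the equation $h_a^{-1}h_xh_b^{-1}=h_b^{-1}h_xh_a^{-1}$ of \ref{basic}(d) to $\phi(a^2y)$. The result is $\phi(x^2b^{-2}y)=\phi(a^2b^{-2}y)h_xh_a^{-1}$, so $a^2b^{-2}y\in Y$.

\smallskip\noindent
\emph{Claim 2. If $Y$ contains $w,wt',wt'^2,wt'^3$ for some $w\in R^*$ and some $t'$, then $Y=R$.}

It suffices to show that $v^2Y=Y$ for all $v\in k[t]\cap R^*$. Indeed, the case $v=t'$ gives $wk[t]\subseteq Y$, and the general case then gives $Y=R$.

If $\phi(x)=0$, then $Y=\{y\mid\phi(x^2y)=0\}$, and $v^2Y=Y$ by \eqref{adm}. Otherwise put $g_v:=h_vh_xh_v^{-1}h_x^{-1}\in H$. This element fixes $\phi(y)$ whenever $y,v^2y\in Y$. If it fixes all of $\phi(R)$, then $\phi(v^2y)h_x=\phi(y)h_xh_v$ for all $y\in R$, and so $v^2Y=Y$. Now $g_{t'}$ fixes $\phi(w)$ and $\phi(wt')$. By Lemma \ref{fix} we get $t'^2Y=Y$, hence $wk[t]\subseteq Y$. Therefore every $g_v$ fixes $\phi(w)$ and $\phi(wt')$, and Lemma \ref{fix} applies again. This proves Claim 2.

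\smallskip
Let $n:=\deg\pi$. Non-zero polynomials of degree less than $n$ are units of $R$, and so are reducible polynomials of degree $n$. In particular $\pi$ is irreducible.

If $n=1$, then $x=ut+u\beta$ with $\beta\in k^*$. Claim 1 gives $u^{-1}t^{-1},u^{-1}\in Y$ and $t^2Y\subseteq Y$. So Claim 2 applies with $w=u^{-1}t^{-1}$.

Let $n\ge2$. Then $t'=t-s$ is a unit for every $s\in k$. For $0\le j\le n$ the polynomial $\pi-\pi(s+1)t'^j$ is non-zero, has degree at most $n$, and has the root $s+1$. It is therefore a unit. Since $\pi(s+1)\neq0$, Claim 1 gives
\[
u^{-1}t'^{-j}\in Y\qquad(0\le j\le n).
\]
If $n\ge3$, Claim 2 applies with $w=u^{-1}t'^{-3}$.

Finally let $n=2$. As $k$ is perfect, the derivative of $\pi$ is non-zero. So we can choose $s$ such that $\pi=t'^2+\alpha t'+\beta$ with $\alpha,\beta\in k^*$. Apply Claim 1 to $a=ut'(t'+\alpha)$ and $b=u\beta$. Then $Y$ contains $a^{-1}$ and is closed under multiplication by $t'^2(t'+\alpha)^2$. Hence it contains $u^{-1}t'(t'+\alpha)$ and $u^{-1}(t'+\alpha)^2$. Their difference is $\alpha u^{-1}(t'+\alpha)$, so $u^{-1}t'\in Y$. Claim 2 applies with $w=u^{-1}t'^{-2}$.
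\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Define $\phi$ on $k[t,t^{-1}]$ by $\phi(t^{2m}):=eh_c^m$ and $\phi(t^{2m+1}):=ch_c^m$ for $m\in\ZZ$. By \ref{basic}(a),(b) we have $h_{\phi(t^j)}=h_c^j$, so this is an admissible pair. By Zorn's Lemma there is a maximal admissible pair $(R,\phi)$. If $R=k(t)$, then $\phi$ is injective and $K(c):=\phi(R)$ is as required. Otherwise choose $\pi$ as in Lemma \ref{step}.

Suppose that $\phi(u\pi)\ne0$ for all $u\in R^*$. Put $h:=h_\pi$ and $R':=R[\pi^{-1}]$. By Lemma \ref{step}, the rule $\phi(\pi^{-2m}y):=\phi(y)h^{-m}$ is a well-defined linear extension of $\phi$ to $R'$, and $\phi(y)h=\phi(\pi^2y)$ for all $y\in R'$.

Let $x\in R^*\cup R^*\pi$. By \eqref{adm} and Lemma \ref{step}, the commutator $h_xhh_x^{-1}h^{-1}$ fixes $\phi(R)$ pointwise. In particular it fixes $e$ and $\phi(\pi)$. So it commutes with $h$, and hence fixes $\phi(R')$ pointwise. For $y\in R'$ choose $m\ge0$ with $\pi^{2m}y\in R$. Then
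\[
\phi(y)h_xh^m=\phi(y)h^mh_x=\phi(x^2\pi^{2m}y),
\]
so $\phi(y)h_x=\phi(x^2y)$. Every unit of $R'$ has the form $x\pi^{2m}$ with such an $x$ and $m\in\ZZ$, and its Hua map is $h^mh_xh^m$. Thus $(R',\phi)$ is admissible, contrary to maximality.

Hence $\phi(u\pi)=0$ for some $u\in R^*$. Then $\ker\phi$ contains $\pi^2R$ by Lemma \ref{step}, and it contains $v^2u\pi$ for all $v\in R^*$ by \eqref{adm}. Every non-zero element of the field $R/\pi R\cong k[t]/(\pi)$ is represented by a unit of $R$. This field is finite or of characteristic $0$, so it is additively generated by its squares. It follows that $\pi R\subseteq\ker\phi$, and equality holds because $\ker\phi$ contains no unit. So $K(c):=\phi(R)\cong R/\pi R$ is as required.
\end{proof}

By \ref{basic}(a), the inverse of $x$ in the field $K(c)$ is $x^{-1}=-x\tau$.

\section{Integral Moufang sets}

Until the proof of Theorem \ref{B} is complete we assume that $\MM(U,\tau)$ is integral. Everything we prove then holds in every isotope as well.

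\begin{notation}
Let $c\in U^\#$ and $K:=K(c)$. Inside $K$ we also write $1$ for $e$. For $S\subseteq U$ put
\[
\overline S:=\{u\in U\mid ur=0\text{ for all }r\in\ZZ H\text{ with }Sr=0\}.
\]
This is a $k$-subspace containing $S$. We have $\overline{Sg}=\overline Sg$ for $g\in H$, and $T\subseteq\overline S$ implies $\overline T\subseteq\overline S$.
\end{notation}

\begin{lemma}\label{finite}
\begin{enumerate}
\item For $y,v\in K^*$ there is $n$ with $y\in\overline{\{yv^2,yv^4,\dots,yv^{2n}\}}$.
\item There is a finite set $Z\subseteq K$ with $K\subseteq\overline Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\mu_y\mu_{yv}=h_y^{-1}h_{yv}$ acts on $K$ as multiplication by $v^2$. So (a) follows from Definition \ref{integral}.

By (a) there is $n$ such that $c^j\in\overline{\{c^{j-2},\dots,c^{j-2n}\}}$ for $j=0,1$. Applying powers of $h_c$ gives this for all $j$. Hence $k[c]\subseteq\overline Z$ for $Z:=\{1,c,\dots,c^{2n-1}\}$. Any $y\in K^*$ has the form $f/v$ with $f,v\in k[c]$. Then $yv^{2i}\in k[c]$ for $i\ge1$, so $y\in\overline Z$ by (a).
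\end{proof}

The next lemma concerns fields only. Its hypothesis excludes proper valuation rings, for which the conclusions fail. Part (b) is in the spirit of the theory of rigid elements \cite{Wa}.

\begin{lemma}\label{generate}
Let $B$ be a proper additive subgroup of $K$ such that, for all $y,v\in K^*$,
\begin{equation}\label{closed}
yv^{2i}\in B\text{ for all }i\ge1\quad\Longrightarrow\quad y\in B .
\end{equation}
\begin{enumerate}
\item The elements $y^{-1}$ with $y\in K\setminus B$ generate $(K,+)$.
\item If $1\in B$, the elements $z/(z-1)$ with $z\in K\setminus B$ generate $K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be the additive group generated by $S:=(K\setminus B)^{-1}$, and suppose that $A\ne K$. Let $B_0$ be the additive group generated by $S':=(K\setminus A)^{-1}$. Since $S\subseteq A$, we have $S'\subseteq B$, and so $B_0\subseteq B$.

Let $s\in S$ and $y\in S'$. Then $y^{-1}-s\notin A$, so $(y^{-1}-s)^{-1}\in B$, so $s^{-1}+(y^{-1}-s)^{-1}\notin B$. The inverse of this last element is $s-s^2y$, which therefore lies in $S$. Hence $s^2y\in A$. Likewise $s^{-1}-y\notin B$, so $y^{-1}+(s^{-1}-y)^{-1}\notin A$, so $y-y^2s\in S'$. Hence $y^2s\in B_0$.

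Thus $s^2B_0\subseteq A$ and $y^2A\subseteq B_0$. Starting from $s^{-1}(sy)^2=y^2s\in B_0$, we get $s^{-1}(sy)^{2i}\in B_0$ for all $i\ge1$. By \eqref{closed}, $s^{-1}\in B$, a contradiction.

(b) The map $\iota(z):=z/(z-1)$ is an involution of $K\setminus\{0,1\}$. Let $C\le K^*$ be generated by $\iota(K\setminus B)$, so that $\iota(K^*\setminus C)\subseteq B$. Suppose that $\gamma\in K^*\setminus C$, and put $b:=\iota(\gamma)\in B$. For $y\in K\setminus B$, the element $z:=y+1-b$ is not in $B$. So $\gamma\iota(z)\notin C$, and $B$ contains
\[
\iota(\gamma\iota(z))=\frac{\gamma z}{(\gamma-1)z+1}=b+\frac{b(1-b)}{y}.
\]
By (a) it follows that $b(1-b)K\subseteq B$. This is impossible, since $b\ne0,1$.
\end{proof}

For an abelian group $\Gamma$ we write $[\gamma]$ for $\gamma\in\Gamma$ regarded as an element of $\ZZ\Gamma$.

\begin{lemma}\label{nil}
Let $\Gamma$ be $(K,+)$ or $K^*$, let $M$ be a $\ZZ\Gamma$-module, and let $m:K\to M$ be additive. Assume that for each $\delta\in\ZZ\Gamma$ the set $\{y\in K\mid\delta m(y)=0\}$ is the common kernel in $K$ of a family of elements of $\ZZ H$. Assume also one of the following.
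\begin{itemize}
\item[\rm(i)] $\Gamma=(K,+)$, and $[y^{-1}]$ fixes $m(y)$ for all $y\in K^*$.
\item[\rm(ii)] $\Gamma=K^*$, and there is $a\in K^*$ such that $\Gamma$ fixes $m(1/a)$ and $[z/(z-1)]$ fixes $m(z/a)$ for all $z\ne0,1$.
\end{itemize}
Then for each $\gamma\in\Gamma$ some power of $[\gamma]-1$ annihilates $m(K)$.
\end{lemma}

\begin{proof}
It suffices to show that $[\gamma]-1$ lies in every prime ideal $\mathfrak p$ of $\ZZ\Gamma$ containing the annihilator of $m(K)$. Given $\mathfrak p$, consider the subgroup
\[
B:=\{y\in K\mid\delta m(y)=0\text{ for some }\delta\in\ZZ\Gamma\setminus\mathfrak p\}.
\]
If $S\subseteq B$ is finite, then a single $\delta\notin\mathfrak p$ annihilates $m(S)$, and by assumption it annihilates $m(K\cap\overline S)$. So $B$ satisfies \eqref{closed} by \ref{finite}(a), and $B\ne K$ by \ref{finite}(b).

The subgroup $\Gamma_0:=\{\gamma\mid[\gamma]-1\in\mathfrak p\}$ contains the stabiliser of $m(y)$ for every $y\notin B$. In case (i), \ref{generate}(a) gives $\Gamma_0=\Gamma$. In case (ii) the same conclusion is clear if $1/a\notin B$. Otherwise it follows from \ref{generate}(b) applied to $aB$.
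\end{proof}

For $y\in U$ let $f_y:U\to U$ be the function $x\mapsto yh_x$. For any function $f:U\to U$ put $(\Delta_af)(x):=f(x+a)-f(x)$. Set $\epsilon:=2$ if $\cha U=2$ and $\epsilon:=1$ otherwise.

\begin{prop}\label{unipotent}
\begin{enumerate}
\item For $a\in K$ there is $n$ such that $\Delta_a^nf_y=0$ for all $y\in K$.
\item For $a,v\in K^*$ there is $n\ge1$ such that, for all $y\in K$ and $x\in U$, the $n$-th difference of the sequence
\[
\big((yv^{-\epsilon i})\,h_{av^{\epsilon i},\,x}\big)_{i\in\ZZ}
\]
is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Call $f:U\to U$ affine if $f(x+x')-f(x)-f(x')+f(0)=0$ for all $x,x'$. Let $M$ be the group of all functions $U\to U$ modulo the affine ones, with $(K,+)$ acting by translation. Let $m(y)$ be the class of $f_y$. For $\delta\in\ZZ\Gamma$, the function $\delta f_y$ is affine if and only if $y$ satisfies certain equations $yr=0$ with $r\in\ZZ H$. Condition \ref{nil}(i) holds by \ref{basic}(c). So there is $n$ such that $\Delta_a^nf_y$ is affine for all $y\in K$, and then $\Delta_a^{n+2}f_y=0$.

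(b) For $b\in K^*$ and $z\in K$ put $\Psi(b,z,x):=(z/b)h_{b,x}$. This is additive in $z$, and $\Psi(b,1,x)=2x$ by \ref{basic}(c). Let $z\ne0,1$, and put $y:=(z-1)/b$ and $b':=b+y^{-1}=bz/(z-1)$. By \ref{basic}(c) we have $yh_{u+y^{-1}}=yh_u+2u+y^{-1}$ for all $u\in U$. Using this for $u=b+x$ and $u=b$ gives $yh_{b',x}=yh_{b,x}+2x$; compare \cite[5.10]{DS} and \cite[Lemma 3.8]{G24}. As $y=z/b'$, this reads
\begin{equation}\label{psi}
\Psi\Big(\frac{z}{z-1}\,b,\ z,\ x\Big)=\Psi(b,z,x).
\end{equation}

Let $M$ be the group of all functions $K^*\times U\to U$, with $K^*$ acting by translation in the first variable. For $y\in K$ define
\[
m(y)(w,x):=(yw^{-\epsilon})h_{aw^\epsilon,x}=\Psi(aw^\epsilon,ay,x).
\]
Multiplication by $w^{-\epsilon}$ on $K$ is induced by an element of $\ZZ H$, namely by $h_w^{-1}$ if $\epsilon=2$ and by $h_{e,1/(2w)}$ if $\epsilon=1$. So each value of $\delta m(y)$ has the form $yr$, with $r\in\ZZ H$ independent of $y$. Condition \ref{nil}(ii) holds by \eqref{psi} and the equation $\Psi(b,1,x)=2x$. Now apply Lemma \ref{nil} with $\gamma=v$.
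\end{proof}

\begin{prop}\label{local}
We have $ch_{e,c,x}=0$ for all $c,x\in U$.
\end{prop}

\begin{proof}
Suppose first that $\cha U=0$. Let $a,y\in U^\#$. Apply \ref{unipotent}(a) in the $y^{-1}$-isotope, to the field generated by $a$ and to its identity element $y^{-1}$. Since $y^{-1}h_{y^{-1}}^{-1}h_x=yh_x$, this shows that a power of $\Delta_a$ annihilates $f_y$. Hence, for any $a,b,x\in U$, the function
\[
P:\ZZ^3\to U,\qquad (i,j,l)\mapsto yh_{ia+jb+lx}
\]
is a polynomial with coefficients in the $\mathbb Q$-vector space $U$. By \ref{basic}(a) it is homogeneous of degree $2$. Its third mixed difference at the origin is $yh_{a,b,x}$, which is therefore zero.

Now let $\cha U=p>0$. By \ref{basic}(c) we have $eh_{se,x}=2sx$ for $s\in k$, which settles the case $c\in ke$. Assume that $c\notin ke$. A sequence in $U$ whose $n$-th difference vanishes has period $q$ for every power $q\ge n$ of $p$. Apply \ref{unipotent}(b) with $v=c$. We obtain a power $q$ of $p$ such that $\lambda:=c^{\epsilon q}$ satisfies
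\begin{equation}\label{hom}
yh_{\lambda a,x}=(\lambda y)h_{a,x}\qquad\text{for }a\in\{1,c,1+c\},\ y\in K,\ x\in U.
\end{equation}
Since $\epsilon q$ is a power of $p$, we have $\lambda\ne0,1$.

As in the criterion of \cite{G22}, homogeneity for one scalar leads to additivity. Expanding in the first two indices and using \eqref{hom} gives
\[
yh_{\lambda,\lambda c,x}=(\lambda y)h_{1,c,x}.
\]
On the other hand $h_{a,b,x}=h_{a,b+x}-h_{a,b}-h_{a,x}$. So \eqref{hom} also gives $yh_{\lambda a,b,x}=(\lambda y)h_{a,b,x}$ for $a\in\{1,c\}$, $y\in K$ and all $b,x\in U$. Using this twice, together with symmetry, gives
\[
yh_{\lambda,\lambda c,x}=(\lambda^2y)h_{1,c,x}.
\]
Thus $h_{1,c,x}$ annihilates $(\lambda^2-\lambda)K=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{C} we have $uh_{e,u}=2eh_u$ for all $u\in U$. Put $u=a+x$, and write $h_{e,a+x}=h_{e,a}+h_{e,x}+h_{e,a,x}$. By Proposition \ref{local} the last term annihilates both $a$ and $x$. Hence $ah_{e,x}+xh_{e,a}=2eh_{a,x}$. In the $b$-isotope this identity becomes
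\begin{equation}\label{sym}
ah_b^{-1}h_{b,x}+xh_b^{-1}h_{b,a}=2b^{-1}h_{a,x}.
\end{equation}

Let $c\in U^\#$. By \ref{basic}(d), $h_c$ commutes with $h_{e+c}$, and $h_{c^{-1}+e}=h_c^{-1}h_{e+c}$. With \ref{basic}(b) this gives $h_{c^i}=h_c^i$ and $h_{c^i+c^{i+1}}=h_c^ih_{e+c}$ for all $i\in\ZZ$. Therefore
\[
h_{c^i}^{-1}h_{c^i,c^{i+1}}=h_{e,c}.
\]
Fix $x\in U$ and put $W_i:=c^{1-i}h_{c^i,x}-xh_{e,c}$. Then \eqref{sym} with $b=c^i$ and $a=c^{i+1}$ says that
\[
W_i=2W_{i+1}\qquad(i\in\ZZ).
\]
If $\cha U=2$, all $W_i$ are therefore zero. If $\cha U\ne2$, the recursion shows that the $n$-th difference of $(W_i)$ is $((-1)^nW_{i+n})$. This vanishes for some $n$ by \ref{unipotent}(b) with $a=1$ and $v=y=c$. So again all $W_i$ are zero.

The equation $W_1=0$ reads $eh_{c,x}=xh_{e,c}$, and this is trivially true for $c=0$ too. Passing to the $b$-isotope we obtain
\begin{equation}\label{key}
b^{-1}h_{c,x}=xh_b^{-1}h_{b,c}\qquad(b\in U^\#,\ c,x\in U).
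\end{equation}
The right-hand side is additive in $x$. So $h_{c,x}$ is biadditive, and hence bilinear over the prime field $k$.

By \ref{basic}(a),(b), only (QJ2) remains to be checked, and we may assume $a\ne0$. As $a=a^{-1}h_a$, \ref{basic}(b) gives $h_{a,ch_a}=h_ah_{a^{-1},c}h_a$. Equation \eqref{key} with $b=a^{-1}$ now yields
\[
xh_{a,ch_a}=xh_ah_{a^{-1},c}h_a=ah_{x,c}h_a ,
\]
which is (QJ2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We show that $\MM(U,\tau)$ is integral in each case. Let $a,b\in U^\#$ and $g=\mu_a\mu_b$. Suppose that $U$ is a submodule of a $\ZZ H$-module $V$, and let $\Lambda$ be a subring of $\End_H(V)$. It is enough to show that
\begin{equation}\label{span}
a\in\sum_{i\ge1}ag^i\Lambda .
\end{equation}
If $V$ is Noetherian over $\Lambda$, the ascending chain $\sum_{i=1}^nag^{-i}\Lambda$ stabilises. If $V$ is Artinian over $\Lambda$, the descending chain $\sum_{i\ge n}ag^i\Lambda$ stabilises. In either case \eqref{span} follows on applying a power of $g$. With $V=U$ this proves (a). For (b), multiply a monic equation of degree $n$ for $g^{-1}=\mu_b\mu_a$ by $g^n$.

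For (c) we may assume that $\Omega$ is algebraically closed and, by (a), that $U$ is infinite. It suffices to embed $U$ equivariantly in a finite-dimensional $\Omega H$-module.

Let $\cha U=0$. Then $h_{2e}$ conjugates every element of $U_\infty$ to its fourth power. So all eigenvalues of elements of $U_\infty$ are roots of unity of order dividing $4^{n!}-1$. As $U$ is divisible, $U_\infty$ is unipotent. As $U$ is torsion-free, $\cha\Omega=0$. The logarithm now embeds $U$ in the space of $n\times n$ matrices, on which $H$ acts by conjugation.

Let $\cha U=p>0$. Then $\cha\Omega=p$, since otherwise $U_\infty$ would be diagonalisable and finite. The Zariski closure of $U_\infty$ is a commutative linear algebraic group of exponent $p$. Such a group embeds as an algebraic group in some $\mathbb G_a^m$ \cite[Lemma B.1.10]{CGP}. The $m$ coordinates are additive functions on $U_\infty$ that separate points and are polynomials in the matrix entries. Conjugation does not increase the degree of such polynomials. So their $H$-conjugates span a finite-dimensional space $W$ of additive functions, and evaluation embeds $U$ in the dual of $W$.
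\end{proof}

\section{KT-nearfields}

A \emph{nearfield} $(F,+,\cdot)$ satisfies the axioms of a skewfield, except that of the two distributive laws only $(a+b)\cdot c=a\cdot c+b\cdot c$ is required, together with $a\cdot0=0$. The maps $\rho_a:x\mapsto x\cdot a$ with $a\in F^*$ form a group $\Gamma$ of additive automorphisms that is regular on $F^*$. The \emph{kernel} $\Bbbk$ consists of those $a$ for which $x\mapsto a\cdot x$ is additive. It is a skewfield, and these left multiplications are exactly the elements of $\End_\Gamma(F)$.

We call $F$ a \emph{Dickson nearfield coupled to} a field $L$ if $F$ and $L$ have the same additive group and $x\cdot a=x^{\varphi_a}a$ for suitable $\varphi_a\in\mathrm{Aut}\,L$.

\begin{definition}
A \emph{KT-nearfield} is a nearfield $F$ together with an involutory automorphism $\sigma$ of $F^*$ such that $(1+a^\sigma)^\sigma=1-(1+a)^\sigma$ whenever $a\ne0,-1$.
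\end{definition}

Let $\tau$ swap $0$ and $\infty$ and send $x\in F^*$ to $-x^\sigma$. We use the following facts from \cite[Theorem 4.11]{G24}. The group $T_3(F)$ generated by $\tau$, $\Gamma$ and the translations is sharply $3$-transitive on $F\cup\{\infty\}$, and $T_3(F)_{0,\infty}=\Gamma$. The conjugates of the translation group form a special Moufang set $\MM(F,\tau)$ with abelian root groups and $\tau=\mu_1$. In particular $H\trianglelefteq\Gamma$, and $\mu_a^g=\mu_{ag}$ for $g\in\Gamma$.

We also need the following result \cite[Theorem 3.15 and Corollary 3.16]{G24}; see also \cite{ACP,G10}.

\begin{theorem}\label{zass}
Let $J$ be a quadratic Jordan division algebra whose Hua subgroup acts freely on $J\setminus\{0\}$. Then $J$ is a unital Jordan subalgebra of a commutative field, so that $yQ_x=x^2y$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{D}]
Let $a\in F^*$ and $g=\rho_q\in\Gamma$. In the nearfield we have $ag^i=(a\cdot q\cdot a^{-1})^i\cdot a$. Under either hypothesis these elements are linearly dependent over $\Bbbk$. Solving a dependence relation for its lowest term and applying a power of $g$ gives \eqref{span}. So $\MM(F,\tau)$ is integral.

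By Theorems \ref{B} and \ref{zass}, $(F,+)$ is a subgroup of a commutative field $L$ with the same identity, and $yh_x=x^2y$. From now on juxtaposition and powers refer to $L$. If $\cha F\ne2$, then $F$ is a subfield of $L$, and we take $L=F$. If $\cha F=2$, we replace $L$ by the subring generated by $F$. Then $L^2:=\{\ell^2\mid\ell\in L\}$ satisfies $L^2F\subseteq F$. In particular $L^2\subseteq F$, so $L$ is still a field.

The subring of $\End(F)$ generated by $H$ consists of the multiplications by elements of $L$ if $\cha F\ne2$, and by elements of $L^2$ if $\cha F=2$. It is normalised by $\Gamma$. Since $\ell\mapsto\ell^2$ is an isomorphism from $L$ to $L^2$ in characteristic $2$, conjugation yields in both cases a homomorphism $\varphi:\Gamma\to\mathrm{Aut}\,L$. We claim that
\begin{equation}\label{semi}
xg=x^{\varphi(g)}(1g)\qquad(x\in F,\ g\in\Gamma).
\end{equation}
If $\cha F\ne2$, this is immediate from the definition of $\varphi$. If $\cha F=2$, the equation $(\mu_1\mu_x)^g=\mu_{1g}\mu_{xg}$ gives $(x^{\varphi(g)})^2=(xg)^2(1g)^{-2}$, and \eqref{semi} follows.

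It remains to show that $F=L$ when $\cha F=2$ and $\dim_\Bbbk F<\infty$. This is clear if $L$ is finite, so let $L$ be infinite. Let $E$ be the subring of $\End(F)$ generated by $\Gamma$. By \eqref{semi}, every $r\in E$ has the form $x\mapsto\sum_{\psi\in\varphi(\Gamma)}x^\psi\ell_\psi$ with almost all $\ell_\psi\in L$ equal to zero. By Dedekind's Lemma, applied on $L^2\subseteq F$, the coefficients are unique. Call $\{\psi\mid\ell_\psi\ne0\}$ the support of $r$. The support of $rg$ is the right translate of the support of $r$ by $\varphi(g)$.

Now $F$ is a faithful simple $E$-module of finite dimension over its endomorphism ring. By the density theorem $E$ is simple Artinian, so it has a right ideal $I$ isomorphic to $F$. As $\Gamma$ is transitive on $I\setminus\{0\}$, all non-zero elements of $I$ have supports of the same size. Let $0\ne r\in I$. If $\varphi(\Gamma)$ were infinite, then $r$ and $rg$ would have disjoint supports for some $g\in\Gamma$, and $r+rg\in I$ would have a support twice as large. Hence $\varphi(\Gamma)$ is finite.

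So $\ker\varphi$ has finitely many orbits on $F^*$. By \eqref{semi} it acts through multiplications by elements of $N:=\{\ell\in L\mid F\ell\subseteq F\}$. This is a subring of $L$ containing $L^2$, hence an infinite field. Thus the $N$-vector space $F$ has only finitely many one-dimensional subspaces. It follows that $F=N$, and so $F=L$.

In all cases \eqref{semi} now shows that $F$ is a Dickson nearfield coupled to $L$. Since $x\tau=-1/x$ in $L$, we have $\mathrm{PSL}_2(L)=G^\dagger\le T_3(F)\le\mathrm{P\Gamma L}_2(L)$.
\end{proof}

\end{document}
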